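\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\title{Consensus and Fragmentation at the Critical Confidence Bound of the Deffuant Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Deffuant model on $\Z$ with independent initial opinions whose mean is the midpoint of their range. The critical confidence bound is known, but the behavior at this bound has remained open. We show that it is not universal. Consensus holds at criticality when the inverse distance from an opinion to the ends of the range is square integrable. It fails for sufficiently polarized laws, including laws with a strictly positive polynomial density. For these laws the transition is discontinuous: at least three eighths of all neighbor pairs never interact at the critical bound, while any larger bound produces consensus. Both behaviors occur among the symmetric beta laws. The uniform law is not covered by either result.
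\end{abstract}

\section{Introduction}

The Deffuant model, proposed by Deffuant, Neau, Amblard and Weisbuch in 2000 \cite{DNAW}, describes opinion formation under bounded confidence. Neighbors compromise when their opinions are close and ignore each other otherwise. Averaging drives the population toward a common opinion, while the threshold can split it into groups that no longer communicate.

We work on the line. Each site $x\in\Z$ holds an opinion $v_t(x)$, and the initial opinions are independent with law $\nu$. The edge joining $e$ and $e+1$ is labeled $e$. The edges carry independent Poisson clocks of rate one. If the clock at $e$ rings and $|v(e+1)-v(e)|\le\theta$, the edge \emph{interacts}:
\begin{equation}\label{rule}
\begin{split}
v(e)&\mapsto v(e)+\mu\,(v(e+1)-v(e)),\\
v(e+1)&\mapsto v(e+1)+\mu\,(v(e)-v(e+1)).
\end{split}
\end{equation}
Otherwise nothing happens. Here $\theta>0$ is the confidence bound and $\mu\in(0,1/2]$ is fixed.

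For uniform opinions Lanchier \cite{L} and H\"aggstr\"om \cite{H} proved that the critical value of $\theta$ is half the length of the range. H\"aggstr\"om and Hirscher \cite{HH} found the critical value for every bounded law. If $\nu$ is a law on $[-1,1]$ with mean zero whose support contains $-1$, $0$ and $1$, their theorem gives consensus for $\theta>1$ and no consensus for $\theta<1$. Both arguments use the margin $|\theta-1|$. At $\theta=1$ there is no margin. A group of $n$ agents has mean opinion of order $n^{-1/2}$, and it can be stopped by an agent whose opinion lies within this distance of the opposite extreme. To our knowledge the critical case has not been decided for any law in this class.

Here we show that both outcomes occur at $\theta=1$. If opinions near $\pm1$ are sufficiently rare, then all opinions converge to zero, see section \ref{sec:cons}. If $\nu$ is sufficiently polarized, then the line breaks into finite groups that never communicate, see section \ref{sec:frag}. The second result applies to smooth densities that are bounded above and below. Thus the mean, the support and the atoms of $\nu$ do not determine the critical behavior.

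The main difficulty is to stop a growing group that contains opinions of both signs, since it can use either sign to absorb an extremist. We show that a long sequence of extremists of alternating signs can only be absorbed if its pattern of heights is reproduced, in reverse order, by the partial sums of the initial opinions behind it. This follows from a non-crossing property of backward paths in the spirit of the lap number for parabolic equations \cite{M}. A random walk is unlikely to reproduce an independent pattern. We combine these two facts with the notion of an internally spanned set, and the accompanying doubling argument, from the work of Aizenman and Lebowitz on bootstrap percolation \cite{AL}. The consensus theorem relies on the averaging weights introduced in \cite{H}.

Earlier results at criticality concern laws whose critical value is set by a gap in the support. These are treated in \cite{HH}, and Hirscher \cite{Hi} gives an example with vector valued opinions in which the outcome depends on $\mu$. Related models with opinions on a circle or with repulsion are studied in \cite{GHH} and \cite{LM}.

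\section{Bounded confidence evolution}

This section describes the initial laws and introduces the two objects used to follow the evolution, namely clusters and the height function. Intervals are intervals of integers unless they are ranges of opinions, times or parameters, and $|I|$ is the number of sites in $I$.

\subsection{Initial opinions}

We call a law $\nu$ on $[-1,1]$ \emph{centered} if it has mean zero and its support contains $-1$, $0$ and $1$. By Theorem 2.2 of \cite{HH} every centered law has critical value $1$. The supply of extreme opinions is measured by
\begin{equation}
F(\alpha)=\nu\{v:\ |v|\ge1-\alpha\}.
\end{equation}

\begin{definition}
A law $\nu$ on $[-1,1]$ is $\varepsilon$-polarized if it is symmetric about $0$ and
\begin{equation}\label{polar}
F(\alpha)\ge(1-\varepsilon)\,\alpha/\varepsilon\qquad\text{for }0<\alpha\le\varepsilon .
\end{equation}
\end{definition}

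Suppose $\nu$ has an even density that is nondecreasing in $|v|$. Then $F$ is concave, and \eqref{polar} reduces to $F(\varepsilon)\ge1-\varepsilon$.

\subsection{Clusters and the height function}

A \emph{cluster} at time $t$ is a maximal interval of sites joined by edges that have interacted by time $t$. Almost surely all clusters are finite at all finite times. They increase with $t$, and their limits are called \emph{final clusters}.

\begin{definition}
A finite interval $I$ is fusible if, starting from $v_0$ restricted to $I$, there is a finite sequence of updates \eqref{rule} inside $I$ that uses every edge inside $I$ and is only applied to pairs of opinions differing by at most $1$. We write $p_n$ for the probability that $[1,n]$ is fusible.
\end{definition}

Fusibility of $I$ depends only on $v_0$ restricted to $I$. A cluster has not been influenced from outside, so for $\theta\le1$ every cluster at a finite time is fusible.

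The \emph{height function} $S_t$ is defined on edges. It satisfies $S_0(0)=0$ and $S_t(e)-S_t(e-1)=v_t(e)$. An interaction at $e$ changes only the height at $e$, according to
\begin{equation}\label{height}
S(e)\mapsto(1-2\mu)S(e)+\mu S(e-1)+\mu S(e+1).
\end{equation}
For real $n\ge0$ we also set
\begin{equation}
\omega(n)=\max\Big\{\Big|\sum_{y\in I}v_0(y)\Big|:\ I\subset[-n,n]\text{ an interval}\Big\}.
\end{equation}

\section{The critical confidence bound}

We now state the results. They hold for every $\mu\in(0,1/2]$.

\subsection{Fragmentation for polarized laws}\label{sec:frag}

\begin{theorem}\label{thm:frag}{\rm\bf Fragmentation at criticality.}\\
There are absolute constants $\varepsilon>0$ and $C$ with the following property. If $\nu$ is $\varepsilon$-polarized and $\theta\le1$, then
\begin{equation}\label{never}
\PP(\text{a given edge never interacts})\ge3/8
\end{equation}
and
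\begin{equation}\label{tail}
\PP(\text{the final cluster of $0$ has at least $n$ sites})\le Cn^{-9}.
\end{equation}
In particular, almost surely there is no consensus at $\theta=1$.
\end{theorem}
\noindent The proof occupies sections \ref{sec:barrier}--\ref{sec:induction}.

\begin{remark}
The proof estimates $p_n$ and makes no use of the law of the clocks. The conclusion persists when the order of the meetings is chosen with full knowledge of the initial opinions, provided that clusters stay finite, and undergo finitely many interactions, in finite time.
\end{remark}

\subsection{Consensus for laws with few extreme opinions}\label{sec:cons}

\begin{theorem}\label{thm:cons}{\rm\bf Consensus at criticality.}\\
Let $\nu$ be centered, let $\theta=1$, and suppose that
\begin{equation}\label{thin}
\int(1-|v|)^{-2}\,d\nu(v)<\infty .
\end{equation}
Then almost surely $v_t(x)\to0$ for every $x$.
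\end{theorem}
\noindent The proof is given in sections \ref{sec:diss} and \ref{sec:weights}. The two theorems have the following consequences, which are verified in section \ref{sec:induction}.

\begin{corollary}\label{cor}{\rm\bf Failure of universality.}\\
Let $\theta=1$.
\begin{enumerate}
\item For the beta law with density proportional to $(1-v^2)^{a-1}$ there is consensus if $a>2$, and no consensus if $a>0$ is sufficiently small.
\item There is an even polynomial density, strictly positive on $[-1,1]$, for which there is no consensus.
\item Every symmetric centered law without atoms is a limit in total variation of symmetric centered laws for which there is consensus.
\end{enumerate}
\end{corollary}

\begin{remark}
These results do not classify all centered laws. In particular the uniform law, for which $F(\alpha)=\alpha$, satisfies neither hypothesis, and its critical behavior remains open. Part 2 of the corollary shows that consensus for the uniform law cannot follow from smoothness and positivity of the density alone.
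\end{remark}

\section{Mathematical analysis and proofs}

The first two subsections prove Theorem \ref{thm:cons}. Section \ref{sec:barrier} gives a deterministic obstruction to fusibility, and section \ref{sec:likely} shows that this obstruction is likely at each scale. Section \ref{sec:induction} combines the scales and proves Theorem \ref{thm:frag}. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\subsection{Dissipation}\label{sec:diss}

We begin with a standard dichotomy, see \cite{L}, \cite{H}, \cite{HH}. The short proof is included for completeness.

\begin{lemma}\label{lem:dich}
Let $\theta=1$. Almost surely, for every edge $e$ that interacts infinitely often, $v_t(e+1)-v_t(e)\to0$.
\end{lemma}

\begin{proof}
Write $\Delta_t=|v_t(e+1)-v_t(e)|$. An interaction at $e$ lowers $v(e)^2+v(e+1)^2$ by $2\mu(1-\mu)\Delta^2$. Translation invariance gives
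\[
\frac{d}{dt}\EE\, v_t(0)^2=-2\mu(1-\mu)\,\EE\big[\Delta_t^2\,1_{\{\Delta_t\le1\}}\big].
\]
Hence $\int_0^\infty\Delta_t^2\,1_{\{\Delta_t\le1\}}\,dt<\infty$ almost surely.

Fix $0<a<1/2$. After any finite stopping time, $\Delta$ stays constant for a unit of time with conditional probability at least $e^{-3}$. By the conditional Borel--Cantelli lemma, $\Delta_t\notin[a,1]$ for all large $t$. If $e$ interacts at such a time, then $\Delta<a$. Each jump of $\Delta$ caused by a neighboring edge has size at most $1/2$, and interactions at $e$ do not increase $\Delta$. So $\Delta$ cannot cross $[a,1]$, and it stays below $a$.
\end{proof}

\subsection{Averaging weights and proof of Theorem \ref{thm:cons}}\label{sec:weights}

Given the interactions up to time $t$ we can write
\[
v_t(x)=\sum_y\xi^x(y)v_0(y),
\]
where $(\xi^x(y))$ is doubly stochastic. The row $\xi^x$ is obtained by applying the maps \eqref{rule}, in reverse order, to the unit mass at $x$. H\"aggstr\"om \cite[Section 2]{H} proved that any profile obtained from the unit mass at $x$ by finitely many such maps satisfies
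\begin{equation}\label{sad}
\xi^x(y)\le\frac1{|x-y|+1}.
\end{equation}
He also observed that these maps preserve unimodality, because they move two adjacent entries toward each other without reversing their order. Consequently the average $\xi^I$ of the rows $\xi^x$, $x\in I$, is unimodal for every finite interval $I$. Double stochasticity gives $\xi^I\le1/|I|$.

For $r=1,2,4,\ldots$ define
\[
A_r=\int_0^{2/r}\omega(5/s)\,ds,\qquad D(y)=1-|v_0(y)|.
\]
Let $G_r$ be the event that $A_r<1/4$ and $D(y)>2A_r$ for all $|y|\le3r$.

\begin{lemma}\label{lem:weights}
If $I\subset[-2r,2r]$ is an interval with $|I|\ge r/2$, then the mean of $v_t$ over $I$ has modulus at most $A_r$ for all $t$. On $G_r$ we have $\sup_t|v_t(x)|<1-A_r$ for all $|x|\le2r$.
\end{lemma}

\begin{proof}
Let $I\subset[-2r,2r]$ be any interval and let $0<s\le2/r$. The set $\{\xi^I>s\}$ is an interval, and by \eqref{sad} it lies within distance $2r+1/s\le5/s$ of the origin. Therefore
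\begin{equation}\label{layer}
\Big|\sum_y\min\{\xi^I(y),2/r\}\,v_0(y)\Big|
=\Big|\int_0^{2/r}\sum_{\xi^I(y)>s}v_0(y)\,ds\Big|\le A_r .
\end{equation}
If $|I|\ge r/2$ the truncation has no effect, which proves the first claim.

For the second take $I=\{x\}$ and put $d=\min_{|y|\le3r}D(y)$. If $\xi^x$ gives mass at least $1/2$ to $[-3r,3r]$, then $|v_t(x)|\le1-d/2$. Otherwise $\min\{\xi^x,2/r\}$ has mass at least $1/2$, since $\xi^x\le1/r$ outside $[-3r,3r]$. In that case \eqref{layer} gives $|v_t(x)|\le A_r+1/2$. On $G_r$ both bounds are smaller than $1-A_r$.
\end{proof}

\begin{lemma}\label{lem:good}
Under the hypotheses of Theorem \ref{thm:cons}, $A_r\to0$ almost surely and $\PP(\bigcap_rG_r)>0$.
\end{lemma}

\begin{proof}
Doob's inequality gives $\|\omega(n)\|_4\le C\sqrt n$ for $n\ge1$. By Minkowski's inequality $\|A_r\|_4\le Cr^{-1/2}$. Since $A_r$ is nonincreasing, it tends to zero almost surely. The same bounds hold when any fixed set of initial opinions is replaced by zeros.

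Fix a large integer $r_1$. Let $A_r'$ be computed with the opinions in $[-r_1,r_1]$ replaced by zeros. Its integrand vanishes for $s>5/r_1$, so $\|A_1'\|_4\le Cr_1^{-1/2}$. Let $G'$ be the event that $A_1'<1/5$ and
\begin{equation}\label{Gprime}
D(y)>2A'_r+1/r\qquad\text{whenever }r_1<|y|\le3r .
\end{equation}
Let $A'_{r,y}$ be computed with $v_0(y)$ also replaced by zero. It is independent of $D(y)$, and
\[
2A_r'+1/r\le2A'_{r,y}+5/r,\qquad \|2A'_{r,y}+5/r\|_4\le Cr^{-1/2}.
\]
Condition on $D(y)$ and apply Markov's inequality. This shows that \eqref{Gprime} fails with probability at most
\begin{equation}\label{series}
\sum_{r\ge r_1/3}7r\,\EE\min\{1,\,Cr^{-2}D(0)^{-4}\}.
\end{equation}
The sum over all dyadic $r$ is at most $C\,\EE D(0)^{-2}$, which is finite by \eqref{thin}. Hence \eqref{series} tends to zero as $r_1\to\infty$, and $\PP(G')>0$ for large $r_1$.

The event $\sum_{|y|\le r_1}|v_0(y)|\le1/100$ is independent of $G'$. It has positive probability because $0$ is in the support of $\nu$. On its intersection with $G'$ we have $A_r\le A_r'+1/(50r)<1/4$, and $D(y)\ge0.99$ for $|y|\le r_1$. Together with \eqref{Gprime} this shows that every $G_r$ holds.
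\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Suppose that with positive probability a given edge interacts only finitely often. The opinions and clocks are ergodic under translations, so almost surely there are such edges on both sides of the origin. Let $I$ be the interval of sites between the nearest two, and let $b$ be its right endpoint. Choose a dyadic $r$ with $r/2<|I|\le r$.

By Lemma \ref{lem:dich} the differences inside $I$ tend to zero. Lemma \ref{lem:weights} then gives $\limsup_t|v_t(b)|\le A_r$. At all late rings of edge $b$ the difference across it exceeds $1$, so $\limsup_t|v_t(b+1)|\ge1-A_r$. By Lemma \ref{lem:weights} the event $G_r$ fails. Thus almost surely some $G_r$ fails, which contradicts Lemma \ref{lem:good}.

Hence almost surely every edge interacts infinitely often, and all neighbor differences tend to zero. Lemma \ref{lem:weights} gives $\limsup_t|v_t(x)|\le A_r$ for every $x$ and $r$. Let $r\to\infty$.
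\end{proof}

\subsection{Backward paths and barriers}\label{sec:barrier}

We turn to Theorem \ref{thm:frag}. Fix a large even integer $L$ and an integer $\ell\ge2$. A \emph{scale} is a number $R=L^{10k}$ with $k\ge1$ an integer. Given a scale we set
\begin{equation}
h=L^{-4}\sqrt R,\qquad \beta=\frac h{8R},\qquad T^\sigma(j)=\sigma S_0(j)+\beta j\quad(\sigma=\pm1).
\end{equation}
Note that $\beta<1/2$. A site $x$ is a \emph{wall of sign $\sigma$} if
\begin{itemize}
\item $\sigma v_0(x)\ge1-\beta$,
\item $\sigma v_0(x+1)<-1/2$, and
\item none of the intervals $[x+1,x+k]$, $2\le k\le\ell$, is fusible.
\end{itemize}

Let $J=[R/4,R/2]$. Removing the midpoints of $J$ and $-J$ leaves four intervals of $R/8$ sites, which we call \emph{halves}.

\begin{definition}
A left barrier in a half $K$ consists of edges $e_1<\dots<e_N$, with $[e_1,e_N+1+\ell]\subset K$, and alternating signs $\sigma_1,\dots,\sigma_N$, such that:
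\begin{itemize}
\item[(a)] The site $e_i+1$ is a wall of sign $\sigma_i$ for each $i$.
\item[(b)] For $i\ge2$ we have $\sigma_i(S_0(e_{i-1})-S_0(e_i))\ge h$, and $T^{\sigma_i}(j)>T^{\sigma_i}(e_i)$ for $e_{i-1}\le j<e_i$.
\item[(c)] There are no edges $e_1>j_1>\dots>j_N\ge-2R-1$ with
\begin{equation}\label{match}
\sigma_i\big(S_0(j_i)-S_0(e_i)\big)\le h/4\qquad\text{for all }i.
\end{equation}
\end{itemize}
A right barrier in $K$ is a left barrier in $-K$ for the reflected opinions $x\mapsto v_0(-x)$.
\end{definition}

\begin{lemma}\label{lem:nest}
Let $I\subset[-2R,2R]$ be fusible with $|I|\le2R$, and suppose that $I$ contains a half with a left barrier. In every sequence of updates that fuses $I$, some wall of the barrier has its first interaction with its right neighbor.
\end{lemma}

\begin{proof}
Suppose instead that every wall interacts first with its left neighbor. Number the updates $s=1,2,\ldots$, and let $S_s$ be the height function after $s$ updates. Put $T_s^\sigma(j)=\sigma S_s(j)+\beta j$. The rule \eqref{height} preserves affine functions, so $T_s^\sigma$ also evolves by \eqref{height}.

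Let $\tau_i$ be the first update at $e_i$. Just before it the wall $e_i+1$ still holds its initial opinion, so its left neighbor satisfies $\sigma_iv(e_i)\ge-\beta$. The height at $e_i$ has not yet changed, and therefore
\[
T^{\sigma_i}_{\tau_i-1}(e_i-1)\le T^{\sigma_i}(e_i).
\]

\emph{Construction of the paths.} Starting from $\pi_i(\tau_i-1)=e_i-1$ we define edges $\pi_i(s)$ for decreasing $s$ such that
\begin{equation}\label{path}
\pi_i(s)<e_i,\qquad T^{\sigma_i}_s(\pi_i(s))\le T^{\sigma_i}(e_i).
\end{equation}
Let $j=\pi_i(s)$. If update $s$ is not at $j$, put $\pi_i(s-1)=j$. If it is at $j$, then $T_s^{\sigma_i}(j)$ is a convex combination of the values of $T^{\sigma_i}_{s-1}$ at $j-1$, $j$ and $j+1$. One of these values is at most $T^{\sigma_i}(e_i)$, and we take its edge as $\pi_i(s-1)$. When $j+1=e_i$ the third value equals $T^{\sigma_i}(e_i)$. Since $\mu>0$, one of the first two can then be chosen. This preserves \eqref{path}.

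The edge at the left boundary of $I$ is never updated, so the path does not pass it. Hence $\pi_i(s)\ge-2R-1$ and $e_i-\pi_i(s)\le2R$. Now \eqref{path} gives
\begin{equation}\label{level}
\sigma_i\big(S_s(\pi_i(s))-S_0(e_i)\big)\le2R\beta=h/4 .
\end{equation}

\emph{The paths are nested.} Put $j_i=\pi_i(0)$ and let $i\ge2$. By (b) and \eqref{path} we have $j_i<e_{i-1}$. The path $\pi_i$ starts at or to the right of $e_{i-1}$, and it can leave $e_{i-1}$ only through an update at that edge. It follows that $\tau_{i-1}<\tau_i$ and
\[
\pi_i(\tau_{i-1}-1)\le e_{i-1}-1=\pi_{i-1}(\tau_{i-1}-1).
\]
The paths $\pi_i$ and $\pi_{i-1}$ never occupy the same edge at the same step. Indeed, if they did, adding \eqref{level} for $i$ and $i-1$ would give $\sigma_i(S_0(e_{i-1})-S_0(e_i))\le h/2$, contrary to (b). At each step at most one of the two paths moves, and it moves by one unit. Their order is therefore preserved, and $j_i<j_{i-1}$.

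By \eqref{level} with $s=0$ the edges $j_i$ satisfy \eqref{match}. This contradicts (c).
\end{proof}

We say that the scale $R$ is \emph{closed} if each of $J$ and $-J$ has a left barrier in its left half, has a right barrier in its right half, and contains no fusible interval of more than $\ell$ sites.

\begin{proposition}\label{prop:closed}{\rm\bf Obstruction to fusion.}\\
If $R$ is closed, there is no fusible interval $I$ with $0\in I$ and $R<|I|\le2R$.
\end{proposition}

\begin{proof}
Such an interval lies in $[-2R,2R]$ and contains $J$ or $-J$. Denote one that it contains by $J'$, and fix a sequence that fuses $I$.

By Lemma \ref{lem:nest} some wall $x$ in the left half of $J'$ has its first interaction with $x+1$, say at step $s_1$. Just before this step the cluster of $x+1$ is a fusible interval $[x+1,x+k]$. We have $k\ge2$, because $|v_0(x)-v_0(x+1)|>1$. Since $x$ is a wall, $k>\ell$. The cluster is therefore not contained in $J'$, and so it covers the right half of $J'$. Thus every site in the right half has interacted before step $s_1$.

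By reflection, some site in the right half has its first interaction at a step $s_2$ before which every site in the left half has interacted. This gives both $s_2<s_1$ and $s_1<s_2$.
\end{proof}

\subsection{Probability of a barrier}\label{sec:likely}

Fix an absolute integer $k_0\ge2$ such that
\begin{equation}\label{k0}
2^{1-k}\le\tfrac12k^{-11}\quad\text{for }k\ge k_0,\qquad \sum_{k\ge k_0}k^{-10}\le\tfrac1{16}.
\end{equation}
From now on $\nu$ is $\varepsilon$-polarized with $\varepsilon\le1/(16k_0)$. Then $\nu\{|v|\le1/2\}\le\varepsilon$, and the variance of $\nu$ lies between $1/4$ and $1$.

We will use the following observation several times.
\begin{quote}
$(*)$\quad An interval on which $|v_0|>1/2$ and on which both signs occur is not fusible.
\end{quote}
Indeed, only neighbors of equal sign can interact there, and their interactions preserve both the signs and the inequality $|v|>1/2$.

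\begin{lemma}\label{lem:rw}
Let $X$ be a random walk started at $0$ with step law $\nu$.
\begin{enumerate}
\item Its oscillation over $n$ steps exceeds $\lambda\sqrt n$ with probability at most $2e^{-\lambda^2/8}$.
\item For $H\ge1$, the probability that there are no $p<q\le n$ with $X_q-X_p\ge H$ is at most $Ce^{-cn/H^2}$.
\item For $1\le H\le\sqrt n$, we have $\PP(\max_{j\le n}X_j<H)\ge H/(8\sqrt n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the maximal Hoeffding inequality. For part 2, symmetry and the Paley--Zygmund inequality show that the increment over $\lceil16H^2\rceil$ steps is at least $H$ with probability at least $c$. Apply this to disjoint stretches of the walk.

For part 3, optional stopping shows that $X$ reaches $(-\infty,-4\sqrt n]$ before $[H,\infty)$ with probability at least $H/(4\sqrt n+1+H)\ge H/(6\sqrt n)$. By Kolmogorov's inequality it then climbs by $4\sqrt n$ within $n$ further steps with probability at most $1/16$.
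\end{proof}

Write $R'=R/L^{10}$, and let $\mathcal F_{R'}$ be generated by the opinions $v_0(x)$ with $|x|\le2R'$. The scale $R$ is \emph{quiet} if $\omega(2R')<h/2$. This event belongs to $\mathcal F_{R'}$.

\begin{proposition}\label{prop:likely}{\rm\bf Barriers are likely.}\\
Let $L$ exceed a suitable absolute constant. Suppose that
\begin{equation}\label{param}
\varepsilon\le\frac1{128L^9},\qquad \ell\ge k_0,\qquad \sqrt R\ge4L^5(\ell+1),
\end{equation}
and that $p_k\le k^{-11}$ for $k_0\le k\le\ell$. On the event that $R$ is quiet, every half $K$ satisfies
\[
\PP(K\text{ has no left barrier}\mid\mathcal F_{R'})\le e^{-cL}.
\]
The same bound holds for right barriers.
\end{proposition}

\begin{proof}
By reflection it suffices to treat left barriers. Set
\[
g=R/L^7=Lh^2,\qquad u=R/L^9=h^2/L,\qquad N=L^7/16 .
\]
Let $\kappa$ be the left endpoint of $K$. We use the blocks of edges
\[
B_i=[\kappa+ig,\ \kappa+(i+1)g),\qquad 0\le i\le N,
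\]
and denote their union by $B$. The \emph{grid points} are the points $y$ of $B\cap(\kappa+u\Z)$, and the \emph{cells} are the intervals $[y,y+u]$. All of these lie in $K$. The events in Steps 1 and 2 depend only on the opinions in $K$, so they are independent of $\mathcal F_{R'}$.

\medskip
\emph{Step 1. Oscillations.} By Lemma \ref{lem:rw}, the following hold outside an event of probability $CL^9e^{-cL}$.
\begin{itemize}
\item[(E1)] The oscillation of $S_0$ on each cell is at most $h/4$.
\item[(E2)] For each sign $\sigma$, each block contains edges $p<q$ with $\sigma(S_0(q)-S_0(p))\ge5h$.
\end{itemize}

\emph{Step 2. Walls at records.} Given a grid point $y$ and a sign $\sigma$, call an edge $e>y$ a \emph{record} if $T^\sigma(e)<T^\sigma(j)$ for all $y\le j<e$. We claim that the following holds outside an event of probability $CL^{18}(15/16)^L$.
\begin{itemize}
\item[(E3)] Let $y$ be a grid point, $\sigma$ a sign, and $1\le b\le L^9$ an integer. Suppose that $t\in B$, $t>y$ and $T^\sigma(t)\le T^\sigma(y)-(b+1)h/2$. Then there is a record $e$ such that $e+1+\ell\le t$, $T^\sigma(e)\le T^\sigma(y)-bh/2$, and $e+1$ is a wall of sign $\sigma$.
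\end{itemize}
Fix $y,\sigma,b$ and put $w=h/(2L)$, so that $w\ge2(\ell+1)$. Reveal the opinions from left to right. For $0\le l\le L$ let $t_l$ be the first edge after $y$ with
\[
T^\sigma\le T^\sigma(y)-bh/2-lw .
\]
This is a stopping time, and it is a record when it is finite.

For $l<L$, trial $l$ inspects up to $\lfloor w/2\rfloor$ successive records $e$, beginning with $t_l$. It stops at the first one with $\sigma v_0(e+1)\ge1-\beta$, and then tests whether $e+1$ is a wall. The probability of inspecting $\lfloor w/2\rfloor$ records without finding such an opinion is at most
\[
\big(1-F(\beta)/2\big)^{\lfloor w/2\rfloor}\le1/2 .
\]
If $\beta>\varepsilon$, this inequality follows from $F(\beta)\ge3/4$. If $\beta\le\varepsilon$, it follows from \eqref{polar} and \eqref{param}, which give
\[
\lfloor w/2\rfloor\,\frac{F(\beta)}2\ge\frac{w\beta}{8\varepsilon}=\frac1{128L^9\varepsilon}\ge1 .
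\]

Suppose such an opinion is found at $x=e+1$. The opinions to its right have not been revealed. With probability at least $(1-k_0\varepsilon)/4$, the next $k_0$ of them have modulus greater than $1/2$ and the first two have signs $-\sigma$ and $\sigma$. By $(*)$, $x$ is therefore a wall with conditional probability at least
\[
\tfrac14(1-k_0\varepsilon)-\sum_{k_0<k\le\ell}p_k\ \ge\ \tfrac18 .
\]

Let $U_l$ be the event that $t_{l+1}<\infty$ and trial $l$ produces no wall. The walk $T^\sigma$ descends by at most $1$ per step. So if $t_{l+1}<\infty$, there are enough records for the trial, and every inspected record satisfies
\[
t_{l+1}>e+w/2\ge e+1+\ell .
\]
Thus $U_l$ is determined by the opinions up to $t_{l+1}$, and its conditional probability given those up to $t_l$ is at most $15/16$. A failure of (E3) for $y,\sigma,b$ implies all of $U_0,\dots,U_{L-1}$. A union bound proves the claim.

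\medskip
\emph{Step 3. Choice of the walls.} Assume (E1)--(E3) and put $\sigma_i=(-1)^{i+1}$. We choose edges $e_i<q_i$, with $e_i\in B$ and $q_i\in B_i$, such that
\begin{equation}\label{invariant}
\sigma_{i+1}\big(S_0(e_i)-S_0(q_i)\big)\ge3h .
\end{equation}
For $i=0$ this is possible by (E2). The edge $e_0$ is auxiliary and will not belong to the barrier. Note that $\beta j$ varies by at most $h/64$ on $K$.

Suppose $e_i,q_i$ are given with $i<N$, and put $\sigma=\sigma_{i+1}$. By (E2) choose $p<q_{i+1}$ in $B_{i+1}$ with $\sigma(S_0(q_{i+1})-S_0(p))\ge5h$. Let $y$ be the last grid point with $y\le e_i$, and let $t$ minimize $T^\sigma$ on $[y,p]$. Since $q_i\in[y,p]$, \eqref{invariant} and (E1) give $T^\sigma(y)-T^\sigma(t)>2h$. Choose the integer $b$ with
\[
(b+1)h/2\le T^\sigma(y)-T^\sigma(t)<(b+2)h/2 .
\]
Then $b\ge3$, and $b\le L^9$ by (E1). Let $e_{i+1}$ be a record provided by (E3).

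We have $\sigma(S_0(y)-S_0(e_{i+1}))\ge3h/2$. By (E1) it follows that $e_{i+1}>e_i$ and $\sigma(S_0(e_i)-S_0(e_{i+1}))\ge h$. As $e_{i+1}$ is a record from $y$, condition (b) holds for the index $i+1$. Moreover $T^\sigma(e_{i+1})<T^\sigma(t)+h\le T^\sigma(p)+h$, so
\[
\sigma\big(S_0(q_{i+1})-S_0(e_{i+1})\big)\ge5h-h-h/64\ge3h .
\]
This is \eqref{invariant} for $i+1$. We obtain edges $e_1,\dots,e_N$ that satisfy (a) and (b), with $[e_1,e_N+1+\ell]\subset K$. Making each choice by a fixed rule, we may assume that they depend only on the opinions in $K$.

\medskip
\emph{Step 4. Condition} (c). Suppose that $R$ is quiet and that edges $j_1>\dots>j_N$ violate (c). By (b) and \eqref{match},
\begin{equation}\label{swing}
\sigma_i\big(S_0(j_{i-1})-S_0(j_i)\big)\ge h/2 .
\end{equation}
Hence each cell contains at most one $j_i$. Since $e_1\in B_0\cup B_1$, at most $2L^2$ of the $j_i$ lie in $K$. Because $R$ is quiet, at most one lies in $[-2R'-1,2R']$. The remaining edges of $[-2R-1,\kappa-1]$ form at most two intervals. One of them, call it $E$, contains the $j_i$ for at least $N/3$ consecutive indices, beginning with some $i_0$.

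Fix $E$ and $i_0$. Condition on all opinions except those that are increments of $S_0$ between edges of $E$. This fixes $\mathcal F_{R'}$ and the edges $e_i$. Read from right to left along $E$, the function $S_0-S_0(e_1)$ is then a random walk with a known starting value.

Match the inequalities \eqref{match} greedily for $i=i_0,i_0+1,\ldots$, always taking the first available edge from the right. If any matching of $\lceil N/3\rceil$ indices fits in $E$, then the greedy one does. After each match the walk must move by at least $h/2$ in a prescribed direction, as in \eqref{swing}. By part 3 of Lemma \ref{lem:rw}, it fails to do so within $4R$ steps with conditional probability at least $h/(32\sqrt R)=1/(32L^4)$. Summing over $E$ and $i_0$, we find that (c) fails with conditional probability at most
\[
2N\Big(1-\frac1{32L^4}\Big)^{N/3-1}\le CL^7e^{-cL^3}.
\]
Adding the errors from Steps 1, 2 and 4 proves the proposition.
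\end{proof}

\subsection{Induction over scales and proof of Theorem \ref{thm:frag}}\label{sec:induction}

\begin{proposition}\label{prop:pn}{\rm\bf Long intervals are rarely fusible.}\\
There is an absolute constant $\varepsilon\in(0,1/(16k_0)]$ such that, for every $\varepsilon$-polarized law, $p_n\le n^{-11}$ for all $n\ge k_0$.
\end{proposition}

\begin{proof}
We will choose $L$ as a large absolute constant, and then $n_0$ large in terms of $L$. Finally we set
\[
\varepsilon=\min\Big\{\frac1{16k_0},\ \frac1{128L^9},\ \frac1{2n_0^{12}}\Big\}.
\]
For $k_0\le n<n_0$, observation $(*)$ and \eqref{k0} give $p_n\le2^{1-n}+n\varepsilon\le n^{-11}$.

Let $n\ge n_0$ and assume the bound for all lengths in $[k_0,n)$. Put $\ell=\lfloor n^{1/5}\rfloor$. Let $R_1<\dots<R_m$ be the scales in $[\sqrt n,n)$, and put $R_0=R_1/L^{10}$. If $n_0$ is large, then \eqref{param} holds at $R_1,\dots,R_m$ and
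\begin{equation}\label{m}
m\ge\frac{\log n}{30\log L}.
\end{equation}

Suppose that $[1,n]$ is fusible. In a fusing sequence, each cluster with more than one site is formed by the merger of two clusters. Start from $[1,n]$ and repeatedly pass to a largest of these two. This gives nested fusible intervals that end in a single site $z$, each at least half as long as its predecessor. For every $k\in[1,m]$ one of them has length in $(R_k,2R_k]$. By Proposition \ref{prop:closed}, none of $R_1,\dots,R_m$ is closed once the origin is moved to $z$. Therefore
\begin{equation}\label{reduce}
p_n\le n\,\PP(\text{none of }R_1,\dots,R_m\text{ is closed}).
\end{equation}
On the last event, either at least $m/2$ of the scales are quiet but not closed, or at least $m/2$ are not quiet.

\emph{Quiet scales.} At scale $R_k$ consider the event that $J$ or $-J$ contains a fusible interval of more than $\ell$ sites. It is independent of $\mathcal F_{R_{k-1}}$. By the induction hypothesis its probability is at most $n\sum_{j>\ell}j^{-11}\le1/n$. With Proposition \ref{prop:likely} this gives, for large $L$ and $n_0$,
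\[
\PP(R_k\text{ is quiet but not closed}\mid\mathcal F_{R_{k-1}})\le e^{-cL}.
\]
The event on the left belongs to $\mathcal F_{R_k}$. Hence it occ�urs for at least $m/2$ values of $k$ with probability at most $2^me^{-cLm/2}$.

\emph{Scales that are not quiet.} Put $O_0=\omega(2R_0)$. For $i\ge1$ let $O_i$ be the sum of the oscillations of $S_0$ across the two intervals of sites with $2R_{i-1}<|x|\le2R_i$. The variables $Y_i=O_i/\sqrt{R_i}$ are independent, and $\EE e^{Y_i}\le C$ by part 1 of Lemma \ref{lem:rw}. Since $\omega(2R_{k-1})\le\sum_{i<k}O_i$,
\[
\sum_{k=1}^m\frac{\omega(2R_{k-1})}{L^{-4}\sqrt{R_k}}
\le L^4\sum_{i=0}^{m-1}Y_i\sum_{k>i}L^{-5(k-i)}
\le\frac2L\sum_{i=0}^{m-1}Y_i .
\]
If at least $m/2$ scales are not quiet, the left side is at least $m/4$, and so $\sum_iY_i\ge Lm/8$. This has probability at most $C^me^{-Lm/8}$.

Inserting the two estimates into \eqref{reduce} and using \eqref{m}, we obtain for large $L$
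\[
p_n\le n\,e^{-cLm}\le n^{\,1-cL/(30\log L)} .
\]
Here $c$ is absolute, so $L$ can be fixed to make the exponent at most $-11$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frag}]
Take $\varepsilon$ from Proposition \ref{prop:pn}. If the final cluster of $0$ has at least $n\ge k_0$ sites, then $0$ belongs to a fusible interval with at least $n$ sites. This has probability at most $\sum_{k\ge n}kp_k\le Cn^{-9}$, which proves \eqref{tail}.

With probability at least $(1-2k_0\varepsilon)/2\ge7/16$, we have $|v_0|>1/2$ on $[1-k_0,k_0]$ and the opinions at $0$ and $1$ have opposite signs. By $(*)$ no fusible interval with at most $k_0$ sites then contains both $0$ and $1$. A longer one exists with probability at most $\sum_{k>k_0}kp_k\le1/16$. If neither exists, edge $0$ never interacts. This proves \eqref{never}.

By \eqref{tail} there is almost surely an edge that never interacts. The difference across it exceeds $\theta$ whenever its clock rings, so there is no consensus.
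\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The beta law satisfies \eqref{thin} when $a>2$. For $a\le1$ its density is nondecreasing in $|v|$, and $F(\varepsilon)\to1$ as $a\to0$. It is therefore $\varepsilon$-polarized for small $a$. This proves part 1.

For part 2 take the density
\[
\frac\varepsilon4+\Big(1-\frac\varepsilon2\Big)\frac{2j+1}2\,v^{2j}.
\]
It is even and nondecreasing in $|v|$, and $F(\varepsilon)\ge1-\varepsilon$ for large integers $j$.

For part 3 multiply $\nu$ by $\min\{1,(1-|v|)^2/s^2\}$ and normalize. The resulting law is symmetric, has the same support, and satisfies \eqref{thin}. It converges to $\nu$ in total variation as $s\to0$.
\end{proof}

\end{document}
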